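\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title{On Iwasawa's class number formula for the fields of the $p^n$-torsion points of elliptic curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ without complex multiplication and put $K_n:=\Q(E[p^n])$. For odd $p$ we show that, for a positive proportion of integers $m$, the $p$-ranks of the ray class group modulo $m$ and of the class group of $K_n$ differ by a bounded amount. When the latter rank is bounded, we deduce an exact class number formula $\lambda n+\nu$, and the pseudo-nullity conjecture of Coates and Sujatha, over every finite $p$-extension unramified outside $m$. The method also applies to $p=2$. For example, both conclusions hold in the $2$-power division tower of a positive proportion of the quadratic twists of $X_1(11)$.
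\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $E$ be an elliptic curve over $\Q$ of conductor $N$, without complex multiplication. We write $K_n:=\Q(E[p^n])$ and $K_\infty:=\bigcup_n K_n$. Motivated by Greenberg \cite{G} and Fukuda--Komatsu--Yamagata \cite{FKY}, Sairaiji and Yamauchi \cite{SY1,SY2} bounded $\ord_p h(K_n)$ from below by a linear function of $n$ whose slope comes from the Mordell--Weil rank. They pointed out the resemblance to Iwasawa's formula for $\Z_p$-extensions. The purpose of this article is to prove that the class numbers do satisfy such a formula, in families of positive density.

We first fix some notation. Put $G_n:=\Gal(K_n/\Q)$ and $G:=\Gal(K_\infty/\Q)$. By Serre's theorem $G$ is open in $\GL_2(\Z_p)$. For an algebraic extension $F$ of $\Q$, let $X(F)$ be the Galois group of its maximal unramified abelian pro-$p$ extension. We denote the $p$-rank by $r_p$ and the ray class group modulo $m$ by $\Cl_m$. A positive integer $m$ prime to $pN$ is called \emph{quiet} if
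$$
r_p\,\Cl_m(K_n)-r_p\,\Cl(K_n)\quad\mbox{is bounded as }n\to\infty .
$$
We shall also consider the condition
\begin{itemize}
\item[(F)] $r_p\,\Cl(K_n)$ is bounded, and if $p=2$ then $E$ is semistable at every odd prime.
\end{itemize}
Our main result is as follows.

\begin{Thm}\label{main}
Assume {\rm (F)}. Then the quiet integers have positive lower density in every reduced residue class. Let $m$ be quiet, and let $L$ be a number field such that, for some $n$, the extension $LK_n/K_n$ is a Galois $p$-extension unramified outside $m$. Then the following hold.
\begin{enumerate}
\item $X(LK_\infty)$ is a finitely generated $\Z_p$-module.
\item If $\lambda$ is its rank, there is an integer $\nu$ such that
$$\ord_p h(LK_n)=\lambda n+\nu\qquad\mbox{for all large }n.$$
\item The dual fine Selmer group of $E$ over $LK_\infty$ is pseudo-null, as predicted by Conjecture B of Coates and Sujatha \cite{CS}.
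\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor}
Let $E_d$ be the twist of $X_1(11):y^2+y=x^3-x^2$ by a squarefree integer $d$. For a set of $d$ of positive lower density, we have $\Gal(\Q(E_d[2^n])/\Q)\simeq\GL_2(\Z/2^n\Z)$ for all $n$ and
$$\ord_2 h(\Q(E_d[2^n]))=\lambda_d\,n+\nu_d\qquad\mbox{for all large }n,$$
and the dual fine Selmer group of $E_d$ over $\Q(E_d[2^\infty])$ is pseudo-null.
\end{Cor}

The heart of the matter is the density statement. For odd $p$ it holds for every curve, with no hypothesis on class groups.

\begin{Thm}\label{density}
Assume that $p$ is odd or that {\rm (F)} holds. Among the positive integers with no prime factor $\le y$, those which are not quiet have relative upper density tending to $0$ as $y\to\infty$.
\end{Thm}

Let us comment on these statements. In a cyclotomic $\Z_p$-extension only finitely many primes lie above $m$, and this is why Iwasawa's condition $\mu=0$ passes to $p$-extensions \cite{Iw}; see \cite{IMO} for the tamely ramified modules in that setting. In $K_n$ there are $\gg p^{3n}$ primes above $m>1$. Theorem \ref{density} says that global reciprocity cancels all but a bounded part of their contribution, with no restriction on the number of prime factors of $m$. Under (F), positive density cannot be improved to density one (Remark \ref{notall}). We verify (F) for explicit curves in \S 7. We do not prove it in general and we do not determine $\lambda$. Conjecture B for an arbitrary curve remains open.

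\bigskip
The lower bound of \cite{SY1,SY2} has been extended by Hiranouchi \cite{H}, Ohshita \cite{O} and Garnek \cite{Ga}. Hiranouchi and Ohshita \cite{HO} describe the growth of the part of $\Cl(K_n)$ cut out by $E[p^n]$ in terms of the cyclotomic fine Selmer group, whose $\mu$-invariant vanishes for all but finitely many $p$ by Geng and Zhai \cite{GZ}. For the whole class group in a $p$-adic Lie extension of dimension four, Perbet \cite{Pe} estimates $\ord_p|\Cl(K_n)/p^n|$ with an error $O(np^{3n})$. Liang and Lim \cite{LL} treat certain solvable extensions. To our knowledge, neither an exact formula nor Conjecture B was known over the division towers of a non-CM family of positive density.

\bigskip
The paper is arranged as follows. In \S 2 we prove the algebraic result on which everything rests (Proposition \ref{key}). In \S 3 we use it to show that, if $m$ is not quiet, then at every level $n$ some Kummer extension is ramified along a thin set of primes, taken from a short list. In \S 4 we show that reciprocity imposes many conditions on such a set. In \S 5 we play the length of the list against the number of conditions and prove Theorem \ref{density}. Theorem \ref{main} is proved in \S 6, and \S 7 contains the examples.

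\section{Modules over Iwasawa algebras}

In this section we prove two results on the algebras $\Omega(U):=\F_p[[U]]$. The use of large $p$-th powers in the graded ring is in the spirit of \cite{AWZ}.

\subsection{Fixed vectors}

Let $\g$ be a Lie algebra over $\Z_p$, free of finite rank, and let $n\ge2$. We consider the uniform group $U=\exp(p^n\g)$ and its subgroups $U_s=\exp(p^{n+s}\g)$. Let $\m$ be the maximal ideal of $\Omega(U)$ and $v$ the $\m$-adic order. The graded ring of $\Omega(U)$ is a polynomial ring in the classes of the $x_i-1$, where the $x_i$ are minimal generators of $U$ \cite[Theorem 7.24]{DDMS}. Hence $v$ is additive, and $v(y-1)=p^s$ for $y\in U_s\setminus U_{s+1}$.

\begin{Lem}\label{comm}
If $b\in U_s$ and $r\in\m^i$, then $brb^{-1}-r\in\m^{i+p^{n+s}-1}$.
\end{Lem}
\begin{proof}
Since ${\rm Ad}(b)\equiv1 \bmod p^{n+s}$, we have $bxb^{-1}\in xU_{n+s}$ for $x\in U$. This proves the claim for $r=x-1$ and $i=1$. The ideal $\m^i$ is topologically spanned by products of $i$ such elements.
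\end{proof}

A finitely generated module is \emph{just infinite} if it is infinite and all its proper quotients are finite. Since $\Omega(U)$ is noetherian, every infinite finitely generated module has a just infinite quotient.

\begin{Prop}\label{key}
Let $Q$ be a just infinite $\Omega(U)$-module. There is a surjective linear form $\xi:\g\to\Z_p$ such that $\xi(\theta)\equiv0\bmod p^n$ whenever $\exp(p^n\theta)$ fixes a non-zero vector of $Q$.
\end{Prop}
\begin{proof}
Let $\mathfrak h\subset\g$ be the span of these $\theta$. By the theory of elementary divisors it suffices to show that $p^{n-1}\g\not\subset\mathfrak h$. Suppose the contrary. Choose generators $\theta_1,\dots,\theta_k$ of $\mathfrak h$ and non-zero vectors $q_j$ fixed by $\exp(p^n\theta_j)$. Each $\Omega(U)q_j$ has finite index, so there is $c$ with $\m^cQ\subset\Omega(U)q_j$ for all $j$.

Take $s\ge1$ so large that $M:=p^{n+s-1}$ satisfies $pM-1-c\ge M+1$, and put $b_j:=\exp(p^{n+s}\theta_j)$. We have $(b_j-1)rq_j=(b_jrb_j^{-1}-r)q_j$ for $r\in\Omega(U)$. For $i\ge c$, Lemma \ref{comm} therefore gives
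$$
(b_j-1)\m^iQ\subset(b_j-1)\m^{i-c}q_j\subset\m^{i+M+1}Q .
$$
The $b\in U$ with $(b-1)\m^iQ\subset\m^{i+M+1}Q$ for all $i\ge c$ form a closed subgroup $W$. The lattice $\mathfrak a=p^{n+s}\mathfrak h$ contains $p^{2n+s-1}\g$, so $[\mathfrak a,\mathfrak a]\subset p^{s+1}\mathfrak a$. Thus $\exp\mathfrak a$ is a uniform group, generated by the $b_j$, and $W\supset\exp\mathfrak a\supset U_{n+s-1}$. In particular $x^M\in W$ for every $x\in U$.

Now $x^M-1=(x-1)^M$. So the $M$-th power of each variable of the graded ring kills $\bigoplus_{i\ge c}\m^iQ/\m^{i+1}Q$. This graded module is finitely generated, hence finite. Then $Q$ is finite, a contradiction.
\end{proof}

\subsection{Two-sided ideals}

Put $H_n:=1+p^nM_2(\Z_p)$ and $P_n:=H_n\cap\SL_2(\Z_p)$. From now on we fix $n_0\ge3$ with $H_{n_0}\subset G$, so that $\Gal(K_\infty/K_n)=H_n$ for $n\ge n_0$. Let $Z$ be the group of scalars in $G$, and put
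$$
Z_0:=Z\cap H_{n_0},\qquad P:=P_{n_0},\qquad G':=ZH_{n_0},\qquad \bar H:=H_{n_0}/Z_0 .
$$
Then $\bar H=\exp(p^{n_0}\g)$ for $\g=M_2(\Z_p)/\Z_p$, and $P$ is an open subgroup of $\bar H$. For a character $\omega:Z\to\F_p^\times$ we put
$$
R_\omega:=\Omega(G)/(z-\omega(z):z\in Z)=\bigoplus_{x\in G/G'}\Omega(\bar H)x .
$$

\begin{Lem}\label{ideal}
Every non-zero two-sided ideal of $R_\omega$ has finite codimension.
\end{Lem}
\begin{proof}
Choose a non-zero element $\mu=\sum a_xx$ of the ideal with the fewest terms. We may assume $a_1\neq0$. For $h\in\bar H$ the element $a_1h\mu-\mu ha_1$ has fewer terms, so it vanishes. Writing ${}^xr=xrx^{-1}$, we get $a_1ha_x=a_x\,{}^xh\,{}^xa_1$, and in particular $a_1a_x=a_x\,{}^xa_1$.

Suppose $a_x\ne0$. Moving $h$ and ${}^xh$ to the left by Lemma \ref{comm}, we find
$$v\bigl((h-{}^xh)a_1a_x\bigr)\ge v(a_1a_x)+p^{n_0}-1 .$$
Hence $v(h-{}^xh)>p^{n_0-1}$ for all $h$, which means that $x$ acts trivially on $\g/p^{n_0}\g$. So $x$ is scalar modulo $p^{n_0}$, that is, $x\in G'$. Therefore $\mu\in\Omega(\bar H)$.

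As $\Omega(\bar H)$ is a domain of finite rank over the noetherian domain $\Omega(P)$, the ideal meets $\Omega(P)$ non-trivially. By Ardakov, Wei and Zhang \cite{AWZ}, the only prime ideals of $\Omega(P)$ are $0$ and the maximal ideal. So every non-zero ideal of $\Omega(P)$ has finite codimension. Since $R_\omega$ is finitely generated over $\Omega(P)$, the lemma follows.
\end{proof}

\section{The ramification of Kummer extensions of $K_\infty$ at $\ell\ne p$}

In this section $m$ is prime to $pN$, and we describe the shape of the ramification that must occur when $m$ is not quiet.

\subsection{Divisors}

Let $S_m$ be the profinite set of primes of $K_\infty$ dividing $m$. For $w\in S_m$ above $\ell$, let $g_w\in G$ be the Frobenius element and $D_w$ the closed subgroup it generates. Then $S_\ell\simeq G/D_w$. Since $\det g_w=\ell$ has infinite order, every open subgroup of $P$ has finitely many orbits on $S_m$.

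Let $B_m$ be the group of $b\in K_\infty^\times/K_\infty^{\times p}$ such that $K_\infty(\sqrt[p]{b})/K_\infty$ is unramified outside $m$. The function $w\mapsto\ord_w(b)\bmod p$ is locally constant on $S_m$. Let $\Pi_m$ be the $G$-module formed by these functions, so that
$$
0\to B_1\to B_m\to\Pi_m\to0
$$
is exact. By compactness of the inertia groups, each $b\in B_m$ comes from some $K_n$ for which $K_n(\sqrt[p]{b})/K_n$ is already unramified outside $m$. Hence $\Pi_m$ is an increasing union of spaces of dimension $r_p\Cl_m(K_n)-r_p\Cl(K_n)$. Thus \emph{$m$ is quiet if and only if $\Pi_m$ is finite}.

\begin{Lem}\label{centre}
If $\Pi_m$ is infinite, then so is $\Pi_m^{Z_0}$.
\end{Lem}
\begin{proof}
Let $Y$ be the dual of $\Pi_m$. It is finitely generated over $\Omega(P')$ for every open subgroup $P'$ of $P$. Suppose that $\Pi_m^{Z_0}$ is finite. Then $Y$ is finitely generated over $\Omega(Z_0)=\F_p[[T]]$, and $G$ acts on the finite-dimensional space $V=Y\otimes\F_p((T))$.

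We use Grothendieck's monodromy argument. An upper or lower unipotent $u\in P$ is conjugate in $G$ to $u^{1+p^{n_0}}$. So its eigenvalues on $V$ are roots of unity, and $u$ has finite order on $V$ because the characteristic is $p$. Hence an open subgroup $P'$ of $P$ acts trivially on the image of $Y$ in $V$. This image is then finite, so $V=0$ and $Y$ is finite.
\end{proof}

\subsection{Thin sets}

Put $e:=|\GL_2(\Z/p^{n_0+1}\Z)|$. For $w\in S_\ell$ we define
$$
\theta_w:=\log g_w^e-\tfrac12\tr\log g_w^e\in p^{n_0}\mathfrak{sl}_2(\Z_p),\qquad
\delta_\ell:=\ord_p\bigl((\tr\, g_w^e)^2-4\det g_w^e\bigr)\le\infty .
$$
Then $\theta_{\gamma w}=\gamma\theta_w\gamma^{-1}$ and $\exp(\Z_p\theta_w)\subset Z_0D_w$. If $\alpha,\beta$ are the eigenvalues of $g_w^e$, then $\tr\,\theta_w^2=\frac12(\log\alpha-\log\beta)^2$. Hence $\ord_p\tr\,\theta_w^2\le\delta_\ell$.

Let $n\ge n_0$, and let $\xi\in M_2(\Z_p)$ be non-scalar modulo $p$. We put
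$$
A_{\xi,n}:=\{w\in S_m:\ \tr(\xi\theta_w)\equiv0\bmod p^n\},\qquad
J_{\xi,n}:=H_n\cdot(1+p^{n_0}\Z_p[\xi]).
$$
Both depend only on $\xi\bmod p^n$. The set $A_{\xi,n}$ is stable under $ZJ_{\xi,n}$, and $|J_{\xi,n}/H_n|\le p^{2n}$.

We say that $m$ is \emph{$n$-quiet} if no non-zero element of $\Pi_m$ is supported on a set $A_{\xi,n}$. The integer $1$ is $n$-quiet. An $n$-quiet integer is $n'$-quiet for every $n'\ge n$.

\begin{Prop}\label{thin}
Let $n\ge n_0$.
\begin{enumerate}
\item If $m$ is $n$-quiet, then $m$ is quiet.
\item If $m$ is not $n$-quiet, there are $\xi$, $\omega$ and a non-zero $\phi\in\Pi_m$ which is supported on $A_{\xi,n}$, is invariant under $J_{\xi,n}$, and satisfies $\phi(zw)=\omega(z)\phi(w)$ for $z\in Z$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Suppose that $\Pi_m$ is infinite. By Lemma \ref{centre}, the dual of $\Pi_m^{Z_0}$ is an infinite quotient of $\F_p[[Z_0\backslash S_m]]$. It is finitely generated over $\Omega(P_n)$, and we choose a just infinite $\Omega(P_n)$-quotient $Q$ of it. The image $q_w\in Q$ of the point $w$ is fixed by $\exp(p^n\theta_w)$.

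The surjective linear forms on $\mathfrak{sl}_2(\Z_p)$ are the maps $\theta\mapsto\tr(\xi\theta)$ with $\xi$ non-scalar modulo $p$. So Proposition \ref{key} gives $\xi$ such that $q_w=0$ for $w\notin A_{\xi,n}$. Any non-zero continuous linear form on $Q$ is then an element of $\Pi_m$ supported on $A_{\xi,n}$.

(2) The group $ZJ_{\xi,n}$ acts on the non-zero space of elements of $\Pi_m$ supported on $A_{\xi,n}$. It is the product of a pro-$p$ group and a subgroup of $\mu_{p-1}$, so it has an eigenvector.
\end{proof}

\begin{Lem}\label{orbits}
If $\delta_\ell\le\delta<n$, then $A_{\xi,n}\cap S_\ell$ consists of at most $p^{9\delta+4n_0}$ orbits of $J_{\xi,n}$.
\end{Lem}
\begin{proof}
The group $H_{2\delta+n_0}$ has at most $p^{8\delta+4n_0}$ orbits on $S_\ell$. We fix $w\in A_{\xi,n}\cap S_\ell$ and show that $H_{2\delta+n_0}w\cap A_{\xi,n}$ meets at most $p^\delta$ orbits of $J_{\xi,n}$.

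Put $\theta=\theta_w$. We have $\theta\notin\Z_p[\xi]+p^{\delta+1}M_2(\Z_p)$, since otherwise $\tr\,\theta=0$ and $\tr(\xi\theta)\equiv0\bmod p^n$ would give $\tr\,\theta^2\equiv0\bmod p^{\delta+1}$. So there are $j\le\delta$ and a basis $1,\xi,\eta,\eta'$ of $M_2(\Z_p)$ with $\theta\in p^j\eta+\Z_p[\xi]$. The alternating form $\tr(x[y,z])$ on $M_2(\Z_p)/\Z_p$ takes the value $1$ on the basis $e_{11},e_{12},e_{21}$ of matrix units. Hence
$$\ord_p\tr(\xi[\eta',\theta])=j .$$

The lattice $\mathfrak a$ spanned by $1,\xi,\eta',\theta$ contains $p^\delta M_2(\Z_p)$. So $\exp(p^{\delta+n_0}\mathfrak a)$ is a uniform group containing $H_{2\delta+n_0}$. Each of its elements is a product
$$\exp(a+b\xi)\exp(s\eta')\exp(s'\theta),\qquad a,b,s,s'\in p^{\delta+n_0}\Z_p .$$
Thus every point of $H_{2\delta+n_0}w$ is $J_{\xi,n}$-equivalent to $\exp(s\eta')w$ for some such $s$. For $s\neq0$ we expand
$$
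\tr\bigl(\xi\exp(s\eta')\theta\exp(-s\eta')\bigr)-\tr(\xi\theta)=s\,\tr(\xi[\eta',\theta])+\cdots .
$$
The omitted terms have order at least $2\,\ord_ps-1>\ord_ps+j$. So $\exp(s\eta')w\in A_{\xi,n}$ forces $s\in p^{n-j}\Z_p$. This leaves at most $p^j$ values of $s$ modulo $p^n$.
\end{proof}

\section{Norm compatible characters}

In this section we assume that $p$ is odd or that (F) holds. Let $\Sigma$ be the set of places dividing $pN\infty$, and let $G_\Sigma(F)$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$. We put
$$
\mathcal H:=\varprojlim_n H^1(G_\Sigma(K_n),\F_p),
$$
the limit being taken under corestriction. Once a primitive $p$-th root of unity is fixed, $\chi=(\chi_n)\in\mathcal H$ corresponds to norm compatible Kummer generators $u_n\in K_n^\times/K_n^{\times p}$. Let $\mathcal E\subset\mathcal H$ be the $\Omega(G)$-submodule on which all valuations of all $u_n$ are divisible by $p$. Let $\mathcal E_n$ be its image at level $n$.

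\subsection{The reciprocity law}

The following is a version over $K_\infty$ of the criterion of Gras and Munnier \cite{GM}.

\begin{Lem}\label{recip}
Let $\phi\in\Pi_m$ be invariant under $H_n$, and let $\chi\in\mathcal E$. Then
$$\sum_{w}\phi(w)\chi_n(\Fr_w)=0,$$
where $w$ runs over the primes of $K_n$ dividing $m$.
\end{Lem}
\begin{proof}
Choose $n'\ge n$ and $b\in K_{n'}^\times$ with divisor $\phi$ on $S_m$ such that $K_{n'}(\sqrt[p]{b})/K_{n'}$ is unramified outside $m$. The Hilbert symbol $(b,u_{n'})$ is trivial at every place not dividing $m$. The product formula gives $\sum_{w'\mid m}\phi(w')\chi_{n'}(\Fr_{w'})=0$. Finally $\sum_{w'\mid w}\chi_{n'}(\Fr_{w'})=\chi_n(\Fr_w)$, because $\chi_n$ is the corestriction of $\chi_{n'}$ and $w$ is unramified in $K_{n'}$.
\end{proof}

\subsection{The size of $\mathcal E$}

For $\tau\in G_\Sigma(K_\infty)$ and $\chi\in\mathcal H$ we define
$$
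\mu_\tau(\chi):=\Bigl(\sum_{\gamma\in G_n}(\gamma^{-1}\chi_n)(\tau)\,\gamma\Bigr)_n\in\Omega(G).
$$
The map $\mu_\tau$ is left $\Omega(G)$-linear, and $\mu_{\sigma\tau\sigma^{-1}}(\chi)=\mu_\tau(\chi)\sigma^{-1}$. Hence $\mathfrak t:=\sum_\tau\mu_\tau(\mathcal E)$ is a two-sided ideal of $\Omega(G)$.

\begin{Lem}\label{nonzero}
For every $\omega$, the image of $\mathfrak t$ in $R_\omega$ is non-zero.
\end{Lem}
\begin{proof}
In this proof ``torsion'' means torsion over $\Omega(P)$. By Sen's theorem, the Lie algebra of the inertia group at $p$, tensored with $\mathbb C_p$, contains an element with eigenvalues $0$ and $1$. So the decomposition group $D_p\subset G$ has dimension at least two: otherwise an open subgroup of $D_p$ would fix a non-zero vector of $T_pE$. Thus $D_p\cap P$ is infinite and $\F_p[[G/D_p]]$ is torsion. The same holds at a prime of multiplicative reduction, by the theory of the Tate curve.

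At a prime not above $p$, the residue degrees in $K_\infty$ are divisible by arbitrarily high powers of $p$. So the valuations of norm compatible $u_n$ at such a prime are divisible by $p$. The valuations above $p$ then embed $\mathcal H/\mathcal E$ in a torsion module. As $R_\omega$ is torsion-free, it suffices to find $\chi\in\mathcal H$ and $\tau$ with $\mu_\tau(\chi)\neq0$ in $R_\omega$.

Let $K'$ be the fixed field of $G'$. It is totally imaginary, since complex conjugation is not scalar modulo $p^{n_0}$. Write $H^i(\cdot)$ for the cohomology of $G_\Sigma(K')$, a group of $p$-cohomological dimension at most two. By Shapiro's lemma $\mathcal H=H^1(\Omega(G'))$. Let $A$ be the local factor of $\Omega(G')$ belonging to $\omega$, and let $\bar A\simeq\Omega(\bar H)$ be its image in $R_\omega$.

By \cite[Proposition 1.6.5]{FK}, the cohomology of $A$ is computed by a complex $F^0\to F^1\to F^2$ of finite free $A$-modules, compatibly with base change. Tate's Euler characteristic formula for the residue field of $A$ gives
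$${\rm rk}\,F^1-{\rm rk}\,F^0-{\rm rk}\,F^2=[K':\Q]/2>0 .$$
Hence $H^1(A)\ne0$, and $H^1(\bar A)$ is not torsion. We claim that $H^1(A)\to H^1(\bar A)$ is non-zero.

First let $p$ be odd. Then $\bar A=A/T$, where $T=z-1$ for a generator $z$ of the pro-$p$ part of $Z$. As $T$ is central and not a zero divisor, $H^1(A)/T$ injects into $H^1(\bar A)$. It is non-zero by Nakayama's lemma.

Next let $p=2$. The kernel $I$ of $A\to\bar A$ is generated by two central elements, so $H^2(I)$ is a quotient of $H^2(A)^2$. The module $H^2(A)=\varprojlim H^2(G_\Sigma(K_n),\F_2)$ is an extension of a submodule of $\bigoplus_{\ell\mid 2N}\F_2[[G/D_\ell]]$ by a quotient of $X(K_\infty)/2$, where $D_\ell$ is a decomposition group. By (F) and the first paragraph it is torsion. The claim follows from the exact sequence $H^1(A)\to H^1(\bar A)\to H^2(I)$.

Finally $H^0(P,\bar A)=H^1(P,\bar A)=0$, because $P$ is a Poincar\'e group of dimension three and $\bar A$ is free over $\Omega(P)$. So $H^1(G',\bar A)=0$, and $H^1(\bar A)$ injects into ${\rm Hom}(G_\Sigma(K_\infty),\bar A)$. The homomorphism attached to $\chi$ sends $\tau$ to the $\bar A$-component of the image of $\mu_\tau(\chi)$ in $R_\omega$. This proves the lemma.
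\end{proof}

\begin{Prop}\label{many}
There is a constant $C$, depending only on $E$ and $p$, with the following property. Let $n\ge n_0$, and let $\Phi\in\F_p[G_n]$ be non-zero with $\Phi z=\omega(z)\Phi$ for some $\omega$ and all $z\in Z$. Then
$$
\dim\Phi\,\mathcal E_n\ \ge\ \frac{|G_n|}{C\,|{\rm supp}\,\Phi|}-C .
$$
\end{Prop}
\begin{proof}
Since $\Omega(G)$ is noetherian, $\mathfrak t=\sum_{i=1}^k\mu_{\tau_i}(\mathcal E)$ for some $\tau_1,\dots,\tau_k$. Each $\Phi\mu_{\tau_i}(\mathcal E)$ is a linear image of $\Phi\mathcal E_n$, so $\dim\Phi\mathfrak t\le k\dim\Phi\mathcal E_n$. For $r\in\Omega(G)$, the product $\Phi r$ depends only on the image of $r$ in $R_\omega$. By Lemmas \ref{ideal} and \ref{nonzero}, $\Phi\mathfrak t$ has bounded codimension in $\Phi\F_p[G_n]$.

It remains to use the uncertainty principle $\dim\Phi\F_p[G_n]\ge|G_n|/|{\rm supp}\,\Phi|$. To see it, choose translates $\Phi\gamma$ one after another, each with a new point in its support, until $G_n$ is covered.
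\end{proof}

\section{Proof of Theorem \ref{density}}

Implied constants in this section depend only on $E$ and $p$. For large $x$, let $n(x)$ be the largest integer $n$ with $p^n\le(\log x)^{1/20}$.

\begin{Lem}\label{cheb}
Put $n=n(x)$. Let $F'$ be $K_n$, or a cyclic extension of $K_n$ of degree $p$ unramified outside $pN$. Let $F$ be a subfield over which $F'$ is Galois, and let $\mathcal C\subset\Gal(F'/F)$ be stable under conjugation. The number of unramified primes of $F$ of norm $\le x$ with Frobenius in $\mathcal C$ is
$$
\frac{|\mathcal C|}{[F':F]}\,{\rm Li}(x)+O\bigl(x\exp(-(\log x)^{1/3})\bigr).
$$
\end{Lem}
\begin{proof}
Let $k$ be the degree and $d$ the absolute value of the discriminant of $F'$. Then $k\ll(\log x)^{1/5}$ and $\log d\ll k\log k\ll(\log x)^{1/4}$ by \cite[Proposition 6]{Se}. The theorem of Lagarias and Odlyzko \cite[Theorem 1.3]{LO} applies when $\log x\ge10k(\log d)^2$. For each conjugacy class it gives an error $O(x^\beta+x\exp(-c\sqrt{\log x/k}))$, where $c>0$ is absolute and $\beta$ is the possible exceptional zero of $\zeta_{F'}$.

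The field $F'$ is reached from $\Q$ by two normal extensions. By Stark \cite{St}, a real zero with $1-\beta\le1/(16\log d)$ is a zero of the zeta function of a quadratic subfield. Only finitely many quadratic fields are unramified outside $pN$, so $1-\beta\gg1/\log d$. Summing over the classes gives the lemma.
\end{proof}

\begin{Prop}\label{count}
Let $x$ be large, $n=n(x)$ and $\delta=\lfloor n/30\rfloor$. Let $a$ be a squarefree $n$-quiet integer with at most $p^{n/10}$ prime factors $\ell'$, all of which satisfy $\delta_{\ell'}\le\delta$. Then the number of primes $\ell\le x$ such that $\ell\nmid apN$, $\delta_\ell\le\delta$ and $a\ell$ is not $n$-quiet is
$$O\bigl(x\exp(-(\log x)^{1/30})\bigr).$$
\end{Prop}
\begin{proof}
Put $R:=p^{9\delta+4n_0}\ll p^{3n/10}$. For each such $\ell$ choose $\xi$ and $\phi\in\Pi_{a\ell}$ as in Proposition \ref{thin} (2). Since $a$ is $n$-quiet, $\phi$ does not vanish on $S_\ell$. Choose a prime $w$ of $K_n$ above $\ell$, with Frobenius $g\in G_n$, and put $f(\gamma):=\phi(\gamma w)$ for $\gamma\in G_n$. We call
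$$(\xi\bmod p^n,\ g,\ f,\ \phi|_{S_a})$$
the \emph{type} of $\ell$.

By Lemma \ref{orbits}, $f$ is supported on at most $R$ double cosets $J_{\xi,n}\gamma\langle g\rangle$, and it is constant on each. Given $\xi$ and $g$, there are thus at most $p^{(4n+1)R}$ possibilities for $f$. The same bound holds for $\phi|_{S_{\ell'}}$ for each $\ell'\mid a$. So the number of types is
\begin{equation}\label{types}
\exp\bigl(O(nRp^{n/10})\bigr)\le\exp\bigl(O((\log x)^{1/45})\bigr).
\end{equation}

Now fix a type. Let $F$ be the fixed field of $g$ in $K_n$, and put $\Phi:=\sum_\gamma f(\gamma)\gamma^{-1}\in\F_p[G_n]$. For $\chi\in\mathcal E$ define
$$
\psi_\chi:={\rm cor}_{K_n/F}\Bigl(\sum_{\gamma\in G_n/\langle g\rangle}f(\gamma)\,\gamma^{-1}\chi_n\Bigr)\in H^1(G_\Sigma(F),\F_p).
$$
Its restriction to $K_n$ is $\Phi\chi_n$. The order of $g$ is $O(p^n)$, so $|{\rm supp}\,\Phi|\ll Rp^{3n}$. By Proposition \ref{many} we can choose $\chi^{(1)},\dots,\chi^{(r)}\in\mathcal E$, depending only on the type, such that the $\Phi\chi^{(i)}_n$ are linearly independent and
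$$r\gg p^n/R\gg(\log x)^{7/200}.$$

Let $\ell$ have this type, and let $\mathfrak l$ be the prime of $F$ below $w$. It has norm $\ell$ and is inert in $K_n$. Lemma \ref{recip} therefore gives
$$
\psi_\chi(\Fr_{\mathfrak l})=\sum_{\gamma\in G_n/\langle g\rangle}f(\gamma)\chi_n(\Fr_{\gamma w})=-\sum_{w'\mid a}\phi(w')\chi_n(\Fr_{w'}).
$$
The right side depends only on $\chi$ and the type. So the type prescribes the $r$ values $\psi_{\chi^{(i)}}(\Fr_{\mathfrak l})$.

Let $\psi$ be a non-zero linear combination of the $\psi_{\chi^{(i)}}$. The compositum $F'$ of $K_n$ and the field cut out by $\psi$ is abelian over $F$ and has degree $p$ over $K_n$. Lemma \ref{cheb} shows that
$$\sum_{{\rm N}\mathfrak l\le x}\exp\bigl(2\pi i\,\psi(\Fr_{\mathfrak l})/p\bigr)\ll x\exp(-(\log x)^{1/3}).$$
By orthogonality of characters, the number of $\ell\le x$ of the given type is
$$\ll p^{-r}x+x\exp(-(\log x)^{1/3}).$$
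We multiply this by (\ref{types}). Since $1/45<1/30<7/200$, the proposition follows.
\end{proof}

We now prove Theorem \ref{density}. Let $y$ be large. For a prime $\ell>y$, let $x_\ell$ be the least power of $2$ which is $\ge\ell$, and put $n_\ell:=n(x_\ell)$. We call $\ell$ \emph{degenerate} if $\delta_\ell>n_\ell/30$.

The function $(\tr\,g^e)^2-4\det g^e$ is a non-zero polynomial in the entries of $g$. So the subset of $G$ on which it is divisible by $p^j$ has measure $O(p^{-cj})$ for some $c>0$. By Lemma \ref{cheb}, the number of degenerate primes in $(x/2,x]$ is $O(x/(\log x)^{1+c/600})$ when $x$ is a power of $2$. Hence $\sum1/\ell$ over the degenerate primes converges.

Let $\mathcal R_y$ be the set of integers with no prime factor $\le y$. Its density is $\gg1/\log y$. Its elements with a degenerate prime factor have relative upper density at most $\sum_{\ell>y,\ {\rm degenerate}}1/\ell$, which tends to $0$.

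Let $m\in\mathcal R_y$ have prime factors $\ell_1<\ell_2<\cdots$, none of them degenerate, and suppose that $m$ is not quiet. By Proposition \ref{thin} (1), there is a least $i$ such that $\ell_1\cdots\ell_i$ is not $n_{\ell_i}$-quiet. Put $x=x_{\ell_i}$, $n=n(x)$ and $a=\ell_1\cdots\ell_{i-1}$. Then $a$ is $n$-quiet, and one of the following holds.
\begin{enumerate}
\item[(a)] $m$ has at least $k:=\lceil p^{n/10}\rceil\gg(\log x)^{1/200}$ prime factors $\le x$.
\item[(b)] $a$ satisfies the hypotheses of Proposition \ref{count}, and $\ell_i\in(x/2,x]$ is one of the primes counted there.
\end{enumerate}
Fix $x$ and any $X\ge1$. The number of $m\le X$ satisfying (a) is at most
$$\frac{X}{k!}\Bigl(\sum_{\ell\le x}\frac1\ell\Bigr)^k\le X\exp(-k).$$
The number of $m\le X$ satisfying (b) is at most
$$
\sum_a\sum_{\ell_i}\frac{X}{a\ell_i}\ll X\exp(-(\log x)^{1/30})\prod_{\ell\le x}\Bigl(1+\frac1\ell\Bigr)\ll X(\log x)\exp(-(\log x)^{1/30}).
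$$
Summing over the powers of two $x\ge y$, we obtain $O(X/(\log y)^2)$. Relative to $\mathcal R_y$ this is a proportion $O(1/\log y)$. This proves Theorem \ref{density}. \qed

\begin{Rem}\label{notall}\rm
Under (F), the integers which are not quiet also have positive lower density. This is Iwasawa's genus theory argument \cite{Iw}. Let $F_n$ be the fixed field of $Z_0H_n$. If $\ell\ge5$ is a supersingular prime, then $g_w^2=-\ell$, so at least $[F_n:\Q]/2e$ primes of $F_n$ lie above $\ell$. There are infinitely many such $\ell$ by Elkies \cite{El}. If $t>2e$ of them divide $m$, the unit theorem gives
$$r_p\Cl_m(K_n)+1\ge r_p\Cl_m(F_n)\ge(t/2e-1)[F_n:\Q],$$
which is unbounded.
\end{Rem}

\section{Proof of Theorem \ref{main}}

In this section we first show that finite generation implies an exact formula.

\begin{Prop}\label{formula}
Let $L$ be a number field such that $X:=X(LK_\infty)$ is a finitely generated $\Z_p$-module, of rank $\lambda$. Then $\ord_ph(LK_n)=\lambda n+\nu$ for some $\nu$ and all large $n$.
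\end{Prop}
\begin{proof}
Let $M$ be the maximal unramified abelian pro-$p$ extension of $LK_\infty$, and put $\Gamma_n:=\Gal(M/LK_n)$. Fix $n_1\ge n_0$ with $\Gamma_{n_1}/X=H_{n_1}$, and write $\Gamma=\Gamma_{n_1}$. This is a $p$-adic Lie group of dimension $4+\lambda$. Let $\mathfrak u$ be its Lie algebra and $\pi:\mathfrak u\to M_2(\Q_p)$ the projection, whose kernel is $X\otimes\Q$. The $p$-class group of $LK_n$ is $\Gamma_n/W_n$, where $W_n$ is the closed subgroup generated by the commutators and the inertia groups of $\Gamma_n$.

The non-trivial inertia groups $I\subset\Gamma$ fall into finitely many conjugacy classes, and each meets $X$ trivially. Put $\mathfrak i:={\rm Lie}(I)\cap\pi^{-1}M_2(\Z_p)$. Then $I\cap\Gamma_n=\exp(p^n\mathfrak i)$ for large $n$, uniformly in $I$. Let $\mathfrak r\subset\mathfrak u$ be the $\Z_p$-span of all the $\mathfrak i$ and of the elements $Bx$, for $B\in M_2(\Z_p)$ and $x\in X$. Here $B$ acts on $X\otimes\Q$ by the derivative of the action of $H_{n_1}$. The module $\mathfrak r$ is bounded and stable under $\Gamma$, so $\mathfrak r\otimes\Q$ is an ideal.

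We claim that $\mathfrak r\otimes\Q=\mathfrak u$. By Sen's theorem the ideal $\pi(\mathfrak r\otimes\Q)$ is neither scalar nor of trace zero, so it is $M_2(\Q_p)$. Thus $\mathfrak u/(\mathfrak r\otimes\Q)$ is a quotient of $X\otimes\Q$ and is abelian. If it were non-zero, an open subgroup of $\Gamma$ would have a quotient $\Z_p$ killing all its inertia groups. This contradicts the finiteness of class numbers.

For large $n$, therefore, $V_n:=\exp(p^n\mathfrak r)$ is an open normal uniform subgroup of $\Gamma$ with Frattini quotient $V_n/V_{n+1}\simeq\mathfrak r/p\mathfrak r$. We show that $W_n=V_n$. There is a constant $c$ such that every $h\in H_n$ lifts to $V_{n-c}$ and satisfies $(h-1)X\subset V_{n-c}$. The group $W_n$ is normally generated by three kinds of elements:
\begin{itemize}
\item the commutators of these lifts, which lie in $V_{n+1}$ for large $n$;
\item the elements of the groups $\exp(p^n\mathfrak i)$;
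\item the elements $(\exp(p^nB)-1)x$, whose logarithms are congruent to $p^nBx$ modulo $p^{n+1}\mathfrak r$ for large $n$.
\end{itemize}
They all lie in $V_n$ and they generate $V_n/V_{n+1}$. Hence $W_n=V_n$.

Finally, $[\Gamma:V_n]$ is a constant multiple of $p^{(4+\lambda)n}$ and $[\Gamma:\Gamma_n]=p^{4(n-n_1)}$. The proposition follows.
\end{proof}

We now prove Theorem \ref{main}. For $y\ge q$, the set $\mathcal R_y$ is equidistributed among the reduced residue classes modulo $q$. So the density assertion follows from Theorem \ref{density}.

Let $m$ be quiet. By (F) the group $B_1$ is finite, hence so is $B_m$. By Kummer theory, the maximal pro-$p$ extension of $K_\infty$ unramified outside $m$ has a finitely generated Galois group. The module $X(LK_\infty)$ is a quotient of an open subgroup of this group, which proves (1). Proposition \ref{formula} gives (2).

The fine Selmer group of $E$ over $LK_\infty$ is a subgroup of ${\rm Hom}(X(LK_\infty),E[p^\infty])$. Its dual is therefore finitely generated over $\Z_p$, and so pseudo-null over the Iwasawa algebra of a group of dimension four. This proves (3). \qed

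\section{Examples}

In this section we check (F) for two curves by means of a standard criterion.

\begin{Lem}\label{crit}
Let $k\subset K_1$ be a field over which $K_\infty$ is a pro-$p$ extension. Assume that $k$ has a single prime above $p$, and that no cyclic extension of $k$ of degree $p$ is unramified at all finite primes outside the prime-to-$p$ part of $N$. Then $p\nmid h(K_n)$ for all $n$.
\end{Lem}
\begin{proof}
Consider the maximal pro-$p$ extension of $k$ unramified outside $pN\infty$. By hypothesis, an inertia group at $p$ surjects onto the Frattini quotient of its Galois group. So the extension is totally ramified at $p$. It contains the Hilbert $p$-class field of $K_n$, which must then equal $K_n$.
\end{proof}

\subsection{$p=2$}

Let $E$ be the curve $y^2+y=x^3-x^2$. It has conductor $11$, discriminant $-11$ and $j$-invariant $-2^{12}/11$. If $(x,y)$ has order two, then $v=2x$ satisfies $v^3-2v^2+2=0$, and $\varepsilon=1-v$ is a unit with $\varepsilon^3-\varepsilon^2-\varepsilon-1=0$. The cubic field $\Q(\varepsilon)$ has discriminant $-44$.

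So $k=K_1$ is an $S_3$-extension of $\Q$ of discriminant $-11\cdot44^2$, and its Minkowski bound is less than $5$. It has one prime above $2$, of norm $4$, generated by $v$. The primes above $3$ have norm $27$. Hence $h(k)=1$.

There are three primes above $11$, each with residue field $\F_{11}$, and
$$T^3-T^2-T-1\equiv(T-7)^2(T-9)\bmod11 .$$
Modulo $11$, the number $9$ is a square while $7$ and $-1$ are not. So each conjugate of $-\varepsilon$ is a non-square at exactly one of these primes, and all three primes occur. Thus the ray class number of $k$ modulo $11$ is odd. Lemma \ref{crit} applies and (F) holds.

\begin{proof}[Proof of Corollary \ref{cor}]
By Dokchitser and Dokchitser \cite{DD}, the $2$-adic representation of an elliptic curve over $\Q$ is surjective if the following hold: the mod $2$ representation is surjective, the discriminant is not $-1$ or $\pm2$ times a square, and $j\neq-4t^3(t+8)$ for all $t\in\Q$. These conditions hold for every $E_d$, the last one because $\ord_{11}j=-1$.

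The squarefree elements of $\mathcal R_y$ have relative density tending to $1$. So by Theorem \ref{density}, the squarefree $d$ with $|d|$ quiet have positive lower density. For such $d$ put $L=\Q(\sqrt d)$. Since $\sqrt{-1}\in K_2$, the extension $LK_2/K_2$ is unramified outside $d$. By Theorem \ref{main}, $X(LK_\infty)$ is finitely generated over $\Z_2$.

The field $\Q(E_d[2^\infty])$ has index at most two in $LK_\infty$, so $X(\Q(E_d[2^\infty]))$ is also finitely generated. Proposition \ref{formula}, applied to $E_d$ and the field $\Q$, gives the formula. Pseudo-nullity follows as in \S 6.
\end{proof}

\subsection{$p=3$}

Let $E$ be the curve $y^2+3xy-y=x^3$. It has discriminant $-54$ and $j$-invariant $-153^3/54$, so it has no complex multiplication. The point $(0,0)$ has order three, and hence $K_\infty$ is a pro-$3$ extension of $k=\Q(\mu_3)$. The ray class group of $k$ modulo $2$ is $\F_4^\times/\mu_3=1$. Thus Lemma \ref{crit} gives (F).

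If $m\equiv1\bmod9$, then $K_1(\sqrt[3]{m})/K_1$ is unramified outside $m$. By Theorem \ref{main}, for a set of $m$ of positive lower density we have
$$
\ord_3h\bigl(\Q(\sqrt[3]{m},E[3^n])\bigr)=\lambda_mn+\nu_m\qquad\mbox{for all large }n,
$$
and Conjecture B holds for $E$ over $\Q(\sqrt[3]{m},E[3^\infty])$.

\begin{thebibliography}{99}
\bibitem{AWZ} K.\ Ardakov, F.\ Wei and J.\ J.\ Zhang, Reflexive ideals in Iwasawa algebras, Adv.\ Math.\ 218 (2008), 865--901.
\bibitem{CS} J.\ Coates and R.\ Sujatha, Fine Selmer groups of elliptic curves over $p$-adic Lie extensions, Math.\ Ann.\ 331 (2005), 809--839.
\bibitem{DDMS} J.\ Dixon, M.\ du Sautoy, A.\ Mann and D.\ Segal, Analytic pro-$p$ groups, second edition, Cambridge Univ.\ Press, 1999.
\bibitem{DD} T.\ Dokchitser and V.\ Dokchitser, Surjectivity of mod $2^n$ representations of elliptic curves, Math.\ Z.\ 272 (2012), 961--964.
\bibitem{El} N.\ Elkies, The existence of infinitely many supersingular primes for every elliptic curve over $\Q$, Invent.\ Math.\ 89 (1987), 561--567.
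\bibitem{FK} T.\ Fukaya and K.\ Kato, A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory, Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2, 219 (2006), 1--85.
\bibitem{FKY} T.\ Fukuda, K.\ Komatsu and S.\ Yamagata, Iwasawa $\lambda$-invariants and Mordell--Weil ranks of abelian varieties with complex multiplication, Acta Arith.\ 127 (2007), 305--307.
\bibitem{Ga} J.\ Garnek, On class numbers of division fields of abelian varieties, J.\ Th\'eor.\ Nombres Bordeaux 31 (2019), 227--242.
\bibitem{GZ} H.\ Geng and S.\ Zhai, On Greenberg's conjecture for elliptic curves, arXiv:2612.29268.
\bibitem{GM} G.\ Gras and A.\ Munnier, Extensions cycliques $T$-totalement ramifi\'ees, Publ.\ Math.\ Besan\c con (1998).
\bibitem{G} R.\ Greenberg, Iwasawa theory---past and present, Adv.\ Stud.\ Pure Math.\ 30 (2001), 335--385.
\bibitem{H} T.\ Hiranouchi, Local torsion primes and the class numbers associated to an elliptic curve over $\Q$, Hiroshima Math.\ J.\ 49 (2019).
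\bibitem{HO} T.\ Hiranouchi and T.\ Ohshita, Asymptotic behavior of class groups and cyclotomic Iwasawa theory of elliptic curves, arXiv:2203.16039.
\bibitem{IMO} T.\ Itoh, Y.\ Mizusawa and M.\ Ozaki, On the $\Z_p$-ranks of tamely ramified Iwasawa modules, Int.\ J.\ Number Theory 9 (2013), 1491--1503.
\bibitem{Iw} K.\ Iwasawa, On the $\mu$-invariants of $\Z_\ell$-extensions, in: Number theory, algebraic geometry and commutative algebra, Kinokuniya, 1973, 1--11.
\bibitem{LO} J.\ C.\ Lagarias and A.\ M.\ Odlyzko, Effective versions of the Chebotarev density theorem, in: Algebraic number fields, Academic Press, 1977, 409--464.
\bibitem{LL} D.\ Liang and M.\ F.\ Lim, On the Iwasawa asymptotic class number formula for $\Z_p^r\rtimes\Z_p$-extensions, arXiv:1803.06095.
\bibitem{O} T.\ Ohshita, Asymptotic lower bound of class numbers along a Galois representation, arXiv:1805.03850.
\bibitem{Pe} G.\ Perbet, Sur les invariants d'Iwasawa dans les extensions de Lie $p$-adiques, Algebra Number Theory 5 (2011), 819--848.
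\bibitem{SY1} F.\ Sairaiji and T.\ Yamauchi, On the class numbers of the fields of the $p^n$-torsion points of certain elliptic curves over $\Q$, J.\ Number Theory 156 (2015), 277--289.
\bibitem{SY2} F.\ Sairaiji and T.\ Yamauchi, On the class numbers of the fields of the $p^n$-torsion points of elliptic curves over $\Q$, arXiv preprint, 2016.
\bibitem{Se} J.-P.\ Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, Publ.\ Math.\ IH\'ES 54 (1981), 123--201.
\bibitem{St} H.\ M.\ Stark, Some effective cases of the Brauer--Siegel theorem, Invent.\ Math.\ 23 (1974), 135--152.
\end{thebibliography}
\end{document}
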